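\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}

\begin{document}

\title[A formula for line insertion in strictly sign regular matrices]{A single formula for line insertion in strictly sign regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choudhury and Yadav proved that a row or column can be inserted at any position of a strictly sign regular (SSR) matrix so that it stays SSR, with a free choice of sign for the minors of a new size. We give a short, self-contained proof. The new line is given by one formula in a small parameter $t$, and the sign of each minor is read off from its lowest order term in $t$. The argument treats borders and interior positions, all matrix shapes, and strict sign regularity of every order $p$ at once. It uses no induction and no criterion in terms of contiguous minors. We also give an explicit admissible value of $t$, which leads to a construction of integer SSR matrices in which no determinant is evaluated.
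\end{abstract}

\subjclass[2020]{15B48, 15A83, 15A15}

\keywords{Strict sign regularity, total positivity, line insertion, lexicographic extension}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $m,n\geq p\geq 1$ and a \textit{sign pattern} $\epsilon=(\epsilon_1,\ldots,\epsilon_p)\in\{\pm1\}^p$. A real $m\times n$ matrix is \textit{strictly sign regular of order $p$} with pattern $\epsilon$, or SSR$_p(\epsilon)$, if for $r=1,\ldots,p$ each of its $r\times r$ minors is non-zero and has sign $\epsilon_r$. When $p=\min\{m,n\}$ we drop the subscript and call the matrix \textit{strictly sign regular} (SSR). The pattern $(1,\ldots,1)$ gives the \textit{totally positive} (TP) matrices. A \textit{line} of a matrix is a row or a column.

Sign regularity goes back to Schoenberg's work on variation diminishing transformations \cite{S30}, and its classical theory is found in the books of Gantmacher--Krein \cite{GK} and Karlin \cite{K68}. The question considered here is whether a given SSR matrix can be enlarged by a line in a prescribed position. For TP matrices, Johnson--Smith \cite{JS00} showed that it can, and Casteels \cite{C21} later described all possible insertions by means of weighted planar graphs. Choudhury--Yadav \cite{CY} settled the question for arbitrary sign patterns. Their first main theorem concerns the borders.

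\begin{utheorem}[Choudhury--Yadav \cite{CY}]\label{A}
Let $A$ be an $m\times n$ SSR$(\epsilon)$ matrix, where $m,n\geq1$, and choose one of its four borders. Then some line adjoined at that border yields an SSR matrix. If the enlarged matrix has minors of size $\min\{m,n\}+1$, their common sign can be prescribed arbitrarily.
\end{utheorem}

The enlarged matrix contains $A$, so its first $\min\{m,n\}$ signs are necessarily those of $\epsilon$. The second main theorem of \cite{CY} covers the remaining positions.

\begin{utheorem}[Choudhury--Yadav \cite{CY}]\label{B}
Let $A$ be an $m\times n$ SSR$(\epsilon)$ matrix, and choose two adjacent rows or two adjacent columns. Then some line placed between them yields an SSR matrix whose sign pattern begins with $\epsilon$. If the enlarged matrix has minors of size $\min\{m,n\}+1$, their common sign can be prescribed arbitrarily.
\end{utheorem}

To our knowledge, the only earlier proof for general sign patterns is the one in \cite{CY}. It rests on Karlin's criterion \cite{K68}, by which it is enough to check contiguous minors, and on three inductions. The first chooses the coefficients of a border column one at a time. The second perturbs the entries of that column one at a time, to fix the minors of the new size. The third, which splits into three cases, inserts a column at the center of a square matrix of even order. A general interior position is moved to such a center by repeated bordering.

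The purpose of this note is to replace these steps by one determinant expansion. To insert a column into $A=[\ba^1|\cdots|\ba^n]$, let $d_j$ be the number of columns lying strictly between $\ba^j$ and the chosen position, and take
\begin{equation}\label{formula}
\boxed{\;\bc(t):=\sum_{j=1}^n(-t)^{d_j}\,\ba^j+\sigma\,t^n\,(1,t,\ldots,t^{m-1})^T\;}
\end{equation}
with $\sigma\in\{\pm1\}$ and $t>0$ small. The sum gives the correct signs to the minors of the old sizes, and $\sigma$ selects the sign for the new size. We verify this in Section~\ref{Section_insertion}, using only the elementary rules for determinants. In Section~\ref{Section_algorithm}, which is not needed for Theorems~\ref{A} and~\ref{B}, we make $t$ explicit and deduce a construction of SSR matrices.

\begin{rem}
The SSR$_p$ versions of the two theorems receive additional arguments in \cite[Remark~2.8 and Theorem~3.2]{CY}. Here they are part of the same statement, Theorem~\ref{Theorem_insertion}.
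\end{rem}

Formula \eqref{formula} has two sources. Choudhury--Yadav already use a combination of the old columns whose signs alternate away from the new position, and they too create the minors of the new size by perturbing entries from the top down \cite[Theorems~2.5, 2.7 and~3.1]{CY}. Weighting vectors by successive powers of a small parameter is the standard way to realize the \textit{lexicographic extensions} of Las Vergnas in oriented matroid theory; see \cite{LV78} and \cite[Section~7.2]{BLSWZ}. Such extensions with alternating signs occur in Padrol's treatment \cite[Section~3]{P13} of Shemer's sewing construction for polytopes \cite{Sh82}. What we add is the observation that, with these weights, every minor can be checked directly, whether or not it is contiguous and wherever the column is placed. No result from these works is used below.

\section{Line insertion at an arbitrary position}\label{Section_insertion}

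In this section we prove that the column \eqref{formula} has the required properties and deduce Theorems~\ref{A} and~\ref{B}. We first fix the notation.

\begin{defn}\label{defn}
Let $A=[\ba^1|\cdots|\ba^n]\in\mathbb{R}^{m\times n}$, and write $[n]:=\{1,\ldots,n\}$.
\begin{itemize}
\item[(i)] $A_{I\times J}$ is the submatrix with rows $I\subseteq[m]$ and columns $J\subseteq[n]$, both taken in increasing order. The empty matrix has determinant $1$.

\item[(ii)] Given a position $k\in\{0,1,\ldots,n\}$ and a sign $\sigma\in\{\pm1\}$, put
\[
\widehat{A}(t):=[\ba^1|\cdots|\ba^k|\,\bc(t)\,|\ba^{k+1}|\cdots|\ba^n],
\]
where $\bc(t)$ is given by \eqref{formula}. Thus $d_j=k-j$ for $j\leq k$ and $d_j=j-k-1$ for $j>k$. In particular, $0\leq d_j<n$.
\end{itemize}
\end{defn}

\begin{theorem}\label{Theorem_insertion}
Let $A$ be an $m\times n$ SSR$_p(\epsilon)$ matrix, where $1\leq p\leq\min\{m,n\}$, and let $0\leq k\leq n$ and $\sigma\in\{\pm1\}$. Then for all sufficiently small $t>0$:
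\begin{itemize}
\item[(i)] $\widehat{A}(t)$ is SSR$_p(\epsilon)$;
\item[(ii)] if $p=n<m$, every minor of $\widehat{A}(t)$ of size $n+1$ has sign $(-1)^k\sigma\epsilon_n$.
\end{itemize}
\end{theorem}

\begin{proof}
For small $t>0$, a non-zero real polynomial in $t$ has the sign of its lowest non-zero coefficient. As there are finitely many minors, it suffices to find the sign of this coefficient for each of them.

A minor that avoids the new column is a minor of $A$. So consider a minor $\Delta(t)$ on the rows $I=\{i_1<\cdots<i_r\}$, formed from $\bc(t)$ and the columns $\ba^j$ with $j\in J$, where $|J|=r-1$. Say $\bc(t)$ is its $l$th column. For $j\notin J$, let $s_j$ be the number of columns indexed by $J$ that lie between $\ba^j$ and $\bc(t)$ in $\widehat{A}(t)$. Linearity in the new column gives
\begin{equation}\label{expansion}
\Delta(t)=\sum_{j\in[n]\setminus J}(-1)^{d_j+s_j}\,t^{d_j}\det A_{I\times(J\cup\{j\})}
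+\sigma\sum_{h=1}^r(-1)^{h+l}\,t^{n+i_h-1}\det A_{(I\setminus\{i_h\})\times J}.
\end{equation}
Indeed, a term $\ba^j$ of \eqref{formula} gives a repeated column if $j\in J$, and otherwise reaches its natural place after $s_j$ adjacent interchanges. The second sum is the cofactor expansion for the last term of \eqref{formula}. All exponents in the first sum are less than $n$, and all those in the second are at least $n$.

(i) Let $r\leq p$. Then $|J|<n$, so the first sum is not empty. Let $d$ be its least exponent. If $j\notin J$ and $d_j=d$, then each of the $d_j$ columns between $\ba^j$ and $\bc(t)$ is closer to $\bc(t)$ than $\ba^j$ is, and so is indexed by $J$. Hence $s_j=d_j$ and $(-1)^{d_j+s_j}=1$. The coefficient of $t^d$ is therefore a non-empty sum of $r\times r$ minors of $A$, and has sign $\epsilon_r$.

(ii) Let $r=n+1$. Then $J=[n]$, the first sum is empty, and $l=k+1$. The lowest term is the one with $h=1$. Its coefficient $(-1)^k\sigma\det A_{(I\setminus\{i_1\})\times[n]}$ has sign $(-1)^k\sigma\epsilon_n$.
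\end{proof}

The two main theorems are the case $p=\min\{m,n\}$.

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Transposition preserves minors, so we may assume that the new line is a column. Apply Theorem~\ref{Theorem_insertion} with $p=\min\{m,n\}$, taking $k\in\{0,n\}$ for Theorem~\ref{A} and $0<k<n$ for Theorem~\ref{B}. If $m\leq n$, part (i) accounts for all minors of $\widehat{A}(t)$. If $m>n$, the only other minors have size $n+1$. By part (ii) they all have a prescribed sign $\epsilon_{n+1}$ when $\sigma=(-1)^k\epsilon_n\epsilon_{n+1}$.
\end{proof}

\begin{rem}
To see the cancellation of signs in an example, take $n=4$ and $k=2$, so that $\bc(t)=-t\ba^1+\ba^2+\ba^3-t\ba^4+O(t^4)$. On any three rows,
\begin{align*}
\det[\ba^1|\bc(t)|\ba^3]&=\det[\ba^1|\ba^2|\ba^3]+O(t),\\
\det[\ba^2|\bc(t)|\ba^3]&=t\left(\det[\ba^1|\ba^2|\ba^3]+\det[\ba^2|\ba^3|\ba^4]\right)+O(t^4).
\end{align*}
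To lowest order, the new column stands in for the nearest columns of $A$ that the minor leaves out.
\end{rem}

\section{Algorithm for constructing integer SSR$_p$ matrices}\label{Section_algorithm}

Choudhury--Yadav apply Theorem~\ref{A} repeatedly to build SSR and SSR$_p$ matrices of a given size and sign pattern, computing minors at each step \cite[Section~4]{CY}. This section shows that with \eqref{formula} the same scheme needs no determinants. We begin with an explicit range for $t$.

\begin{prop}\label{Prop_t}
In the setting of Theorem~\ref{Theorem_insertion}, let $\lambda$ and $\Lambda$ be the least and greatest absolute values of the minors of $A$ of sizes $0,1,\ldots,p$. Then both conclusions hold whenever $0<t\leq\lambda/(3\Lambda)$. In particular, if the entries of $A$ are integers of absolute value at most $H$, one can take $t=1/(3\,p!\,H^p)$.
\end{prop}

\begin{proof}
Let $\Delta(t)$ be a minor treated in part (i) or (ii) of the proof of Theorem~\ref{Theorem_insertion}. That proof shows that its lowest term $\gamma t^e$ has $|\gamma|\geq\lambda$. Each exponent occurs at most twice in \eqref{expansion}, so all coefficients of $\Delta(t)$ have absolute value at most $2\Lambda$. Since $\Delta(t)$ has finitely many terms and $0<t\leq1/3$,
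\[
|\Delta(t)-\gamma t^e|<2\Lambda\,\frac{t^{e+1}}{1-t}\leq3\Lambda\,t^{e+1}\leq\lambda\,t^e\leq|\gamma|\,t^e.
\]
Thus $\Delta(t)$ has the sign of $\gamma$. For an integer matrix, $\lambda=1$ and $\Lambda\leq p!\,H^p$.
\end{proof}

Multiplying a column by a positive number preserves the signs of all minors, so we may clear denominators. With $k=0$ and $t=1/N$, the column $N^{m+n-1}\bc(1/N)$ gives the following procedure.

\medskip

\textbf{Algorithm 1. extend$(A,p,\sigma)$}

\smallskip

\textbf{Input:} An $m\times n$ integer SSR$_p(\epsilon)$ matrix $A=(a_{ij})$ and a sign $\sigma$.

\textbf{Output:} An $m\times(n+1)$ integer SSR$_p(\epsilon)$ matrix. If $p=n<m$, its minors of size $n+1$ have sign $\sigma\epsilon_n$.

\smallskip

Step 1. Put $N=3\,p!\,(\max_{i,j}|a_{ij}|)^p$.

Step 2. Return $[\bc|A]$, where
\[
c_i=\sum_{j=1}^n(-1)^{j-1}N^{m+n-j}a_{ij}+\sigma N^{m-i},\qquad i\in[m].
\]

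\medskip

\textbf{Algorithm 2. construct$(m,n,p,\epsilon)$}

\smallskip

\textbf{Input:} Integers $m,n\geq p\geq1$ and a pattern $\epsilon\in\{\pm1\}^p$.

\textbf{Output:} An $m\times n$ integer SSR$_p(\epsilon)$ matrix.

\smallskip

Step 1. Let $A$ be the $1\times1$ matrix $(\epsilon_1)$.

Step 2. For $q=1,\ldots,p-1$, replace $A$ by $\operatorname{extend}(A,q,1)^T$ and then by $\operatorname{extend}(A,q,\epsilon_q\epsilon_{q+1})$.

Step 3. Replace $A$ by $\operatorname{extend}(A,p,1)$ a total of $m-p$ times, and transpose the result.

Step 4. Replace $A$ by $\operatorname{extend}(A,p,1)$ a total of $n-p$ times, and return $A$.

\medskip

Algorithm~1 is correct by Proposition~\ref{Prop_t}. Consequently, the $q$th pass through Step~2 of Algorithm~2 turns a $q\times q$ SSR matrix with pattern $(\epsilon_1,\ldots,\epsilon_q)$ first into a $(q+1)\times q$ one, and then into a square SSR matrix with pattern $(\epsilon_1,\ldots,\epsilon_{q+1})$. Steps~3 and~4 preserve the SSR$_p(\epsilon)$ property and bring the size to $m\times p$ and then to $m\times n$. The entries grow very quickly, so the procedure is meant for exact arithmetic, and we make no claim about its efficiency.

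\begin{thebibliography}{99}

\bibitem{BLSWZ}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.M.~Ziegler.
\textit{Oriented Matroids}.
Encyclopedia of Mathematics and its Applications 46, Cambridge University Press, 1993.

\bibitem{C21}
K.~Casteels.
Scaffoldings of totally positive matrices and line insertion.
arXiv:2109.06369, 2021.

\bibitem{CY}
P.N.~Choudhury and S.~Yadav.
Constructing strictly sign regular matrices of all sizes and sign patterns.
arXiv:2411.14287, 2024.

\bibitem{GK}
F.R.~Gantmacher and M.G.~Krein.
\textit{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}.
Revised edition, AMS Chelsea Publishing, 2002.

\bibitem{JS00}
C.R.~Johnson and R.L.~Smith.
Line insertions in totally positive matrices.
\textit{J. Approx. Theory}, 105:305--312, 2000.

\bibitem{K68}
S.~Karlin.
\textit{Total Positivity, Vol.~I}.
Stanford University Press, 1968.

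\bibitem{LV78}
M.~Las Vergnas.
Extensions ponctuelles d'une g\'eom\'etrie combinatoire orient\'ee.
In \textit{Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976)}, Colloq. Internat. CNRS 260, pages 265--270, 1978.

\bibitem{P13}
A.~Padrol.
Many neighborly polytopes and oriented matroids.
\textit{Discrete Comput. Geom.}, 50:865--902, 2013. arXiv:1202.2810.

\bibitem{S30}
I.J.~Schoenberg.
\"Uber variationsvermindernde lineare Transformationen.
\textit{Math. Z.}, 32:321--328, 1930.

\bibitem{Sh82}
I.~Shemer.
Neighborly polytopes.
\textit{Israel J. Math.}, 43:291--314, 1982.

\end{thebibliography}

\end{document}
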